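\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bg}{\bar g}
\newcommand{\bRic}{\overline{\Ric}}
\begin{document}
\title{\large\bf Vacuum Models without Homogeneity in $n$-Dimensional Space-Time-Mass Theory of Gravitation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vacuum equations with arbitrary cosmological constant are solved for the line element $e^\nu dt^2-e^\omega dx^2\pm e^\mu dm^2$ in every dimension $n\ge5$. Here $\nu=\nu(t,m)$, while $\omega$ and $\mu$ may depend on all $n$ coordinates. No symmetry or separability is assumed. Locally, a solution is a metric of Birkhoff's theorem, a warped extension of such a metric of dimension $n-1$, or a Ricci-flat metric governed by one plane autonomous system. A corresponding reduction is proved when $dx^2$ is replaced by any Riemannian metric. No such finite list exists if $\nu$ may also depend on the space coordinates.
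\\ \\
{\bf Key Words}: Kaluza-Klein theory, Wesson theory, Birkhoff theorem, Szekeres metric.\\
{\bf AMS Subject Classification}: 83E15, 83C20
\end{abstract}

\section{Introduction}

Higher dimensional gravity describes four-dimensional matter through the geometry of an empty space-time. In the Space-Time-Mass theory of Wesson [1983] the additional coordinate is the rest mass $m$. Khadekar and Patki [2002], following Chatterjee [1987], studied the $n$-dimensional line element
\[
ds^2=e^\nu dt^2-e^\omega dx^2+e^\mu dm^2
\]
with $e^\nu=1$ and with $\omega,\mu$ functions of $t$ and $m$ only. They reduced the vacuum equations to a quadrature and discussed four cases of it.

This homogeneous problem is now completely understood. Its solutions are those of the generalized Birkhoff theorem (Schmidt [1997], An and Wong [2018]). The five-dimensional cosmologies were identified with topological black holes by Seahra and Wesson [2003] and by Ren, Meng and Zhao [2007].

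Less is known when the coefficients depend on the space coordinates. For $e^\nu=1$ and $n=4$ one has the metric of Szekeres [1975] and Szafron [1977]. Chakraborty and Debnath [2003] extended their fluid solutions to higher dimensions. They take the slices $t,m=\text{const}$ to have constant curvature, and when $\omega$ is independent of $m$ they assume that $\partial_t\omega$ is independent of $x$. Separable spherical solutions for $n=5$ were found by Liu, Wesson and Ponce de Leon [1993] and in gr-qc/0611042. K\"uhnel and Rademacher [2016] treat Einstein metrics conformal to a product, which the metric above need not be.

Here we find all vacuum solutions, for every $n\ge5$ and every $\Lambda$, with $\nu=\nu(t,m)$ and with $\omega,\mu$ arbitrary. The families that occur are of known types, and are credited where they appear. The new result is that there are no others. Its two main steps are Lemma 2, which proves in vacuum the condition assumed by Chakraborty and Debnath, and Case IV, which treats a lapse depending on the mass.

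\subsection{Field Equations}

Let $n\ge5$, $p=n-3$ and $q=n-2$. We consider the smooth metric
\begin{equation}\label{metric}
g=-ds^2=\ep_0N^2dt^2+S^2h+\ep_1B^2dm^2,\qquad \ep_0,\ep_1=\pm1,
\end{equation}
where $N=e^{\nu/2}$, $S=e^{\omega/2}$, $B=e^{\mu/2}$, and $h=h_{ij}(x)dx^idx^j$ is any Riemannian metric of dimension $q$. The only restriction is $N=N(t,m)$. The model of Khadekar and Patki has $h=dx^2$ and $\ep_0=\ep_1=-1$. The field equations are
\[
\Ric(g)=(n-1)\lambda g,\qquad \lambda=\frac{2\Lambda}{(n-1)(n-2)} .
\]

The slices $t,m=\text{const}$ carry the metric $\bg=S^2h$. The symbols $\nabla$, $\Hess$, $\Delta$ and $\bRic$ refer to the slices, and $(\nabla b)^2$ is the tensor $\nabla b\otimes\nabla b$. For symmetric tensors, $\equiv$ denotes equality up to a multiple of $\bg$. A dot and a star denote $\partial_t$ and $\partial_m$ at fixed $x$. Put
\begin{gather*}
s=\log S,\qquad b=\log B,\qquad e_0=N^{-1}\partial_t,\qquad e_1=B^{-1}\partial_m,\\
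H=e_0s,\qquad J=e_1s,\qquad K=e_0b,\qquad L=e_1\log N,\\
P_0=-\ep_0(e_0H+H^2)-\ep_1LJ,\qquad P_1=-\ep_1(e_1J+J^2)-\ep_0HK,\\
P_2=-\ep_0(e_0K+K^2)-\ep_1(e_1L+L^2).
\end{gather*}
Let $\mathbf y$ be a unit vector tangent to a slice. The planes $(e_0,\mathbf y)$, $(e_1,\mathbf y)$ and $(e_0,e_1)$ have curvatures $P_0$, $P_1-\Hess B(\mathbf y,\mathbf y)/B$ and $P_2$. The tangential curvature is that of the slice minus the constant curvature term $\ep_0H^2+\ep_1J^2$. The remaining components are multiples of
\begin{equation}\label{mixed}
\nabla H,\qquad \nabla J,\qquad \nabla K+(K-H)\nabla b,\qquad \nabla L,\qquad e_1H-(K-H)J .
\end{equation}
The $ti$, $mi$, $tm$, $tt$, $mm$ and $ij$ equations are therefore
\begin{gather}
p\nabla H+\nabla K+(K-H)\nabla b=0,\label{ti}\\
\nabla(pJ+L)=0,\label{mi}\\
e_1H=(K-H)J,\quad\text{or equivalently}\quad e_0J=(L-J)H,\label{tm}\\
qP_0+P_2=(n-1)\lambda,\label{tt}\\
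qP_1+P_2-\Delta B/B=(n-1)\lambda,\label{mm}\\
\bRic-\Hess B/B=\big[(n-1)\lambda-P_0-P_1+p(\ep_0H^2+\ep_1J^2)\big]\bg .\label{ij}
\end{gather}

\subsection{Solutions}

Let $D\ge4$, and let $h_0$ be a Riemannian metric of dimension $D-2$ with $\Ric(h_0)=(D-3)k\,h_0$. A \emph{Birkhoff metric} over $h_0$ with constant $\lambda$ is one of the following:
\begin{itemize}
\item the Kottler metric $\pm f\,d\tau^2+d\rho^2/f+\rho^2h_0$, where $f=k-\lambda\rho^2-2M\rho^{3-D}$;
\item the product of $h_0$ with a surface of curvature $(D-1)\lambda$, where $(D-3)k=(D-1)\lambda$;
\item the metric $-2\,d\rho\,d\tau+\rho^2h_0$, where $k=\lambda=0$.
\end{itemize}
We call it \emph{standard} if $h_0$ has constant curvature. We write $d\Sigma_k^2$ for the $p$-dimensional metric of constant curvature $k$.

\medskip\noindent
{\bf Theorem.} {\it Let \eqref{metric} satisfy the field equations. Near every point of an open dense set, after reparametrizing $t$ and $m$ separately and multiplying $h$ by a function of $x$, one of the following holds.
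\begin{enumerate}
\item[\rm I.] $g$ is a Birkhoff metric over $h$.
\item[\rm II.] $N=1$, the slices are Einstein, and the Weyl tensor of $g$ is that of the slices. In particular its components along $e_0$ and $e_1$ vanish.
\item[\rm III.] $g=\ep_0dt^2+R(t)^2\hat g$, where $\ddot R=-\ep_0\lambda R$ and $\hat g$ is a metric of dimension $n-1$ with $\Ric(\hat g)=q\hat\lambda\hat g$, $\hat\lambda=\lambda R^2+\ep_0\dot R^2$.
\item[\rm IV.] $\Lambda=0$ and, with $\beta=\beta(x)$ and $c=\ep_1q/p$,
\begin{gather}
g=\ep_0e^{2m}dt^2+e^{-2m/p}\big(h+\ep_1\beta^2dm^2\big),\label{IV}\\
\Ric(h)=\Hess_h\beta/\beta,\qquad \beta\Delta_h\beta=-c.\label{IVeq}
\end{gather}
\end{enumerate}
Suppose in addition that $h$ is conformally flat, for instance $h=dx^2$. Then $g$ is standard in {\rm I} and has constant curvature in {\rm II}. In {\rm III}, $\hat g$ is a standard Birkhoff metric. In {\rm IV}, $h=dr^2+\rho(r)^2d\Sigma_k^2$ and $\beta=\beta(r)$ are given by \eqref{plane} below. Conversely, each of these metrics, taken with the signature of \eqref{metric}, is a solution and can locally be written in the form \eqref{metric} with $h=dx^2$.}

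\medskip
The proof is local. We work on neighbourhoods where each of the finitely many quantities used to separate the cases vanishes either identically or nowhere. Their union is open and dense. For a function of $(t,m,b)$, a prime denotes $\partial/\partial b$, and the subscripts $t,m$ denote derivatives at fixed $b$.

\medskip\noindent
{\bf Lemma 1.} {\it Let $\nabla b\ne0$. Then $H$ and $K$ are functions of $(t,m,b)$. Let $\delta$ be the dot or the star, and suppose that $\Psi=\delta s$ and $\Phi=\delta b$ are functions of $(t,m,b)$. With $\Omega=\Phi+(p-1)\Psi$,
\begin{equation}\label{V1}
\Omega'\Hess b+(\Omega''+2\Phi'-2\Psi')(\nabla b)^2\equiv0 .
\end{equation}
Where $\Omega'\ne0$, the function $X=(\Omega''+2\Phi'-2\Psi')/\Omega'$ satisfies}
\begin{equation}\label{V2}
\delta X+X\Phi'+\Phi''-2\Psi'=0 .
\end{equation}

\noindent{\it Proof.} Equation \eqref{ti} reads $\nabla(pH+K)=(H-K)\nabla b$. So $pH+K$ is a function of $(t,m,b)$, and so is its derivative $H-K$.

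Since $\delta\bg=2\Psi\bg$, the formulas for a conformal variation give
\[
\delta\bRic\equiv-(p-1)\Hess\Psi,\qquad
\delta\Hess b\equiv\Hess\Phi-2\Psi'(\nabla b)^2,\qquad
\delta(\nabla b)^2=2\Phi'(\nabla b)^2 .
\]
By \eqref{ij}, $\bRic\equiv\Hess b+(\nabla b)^2$. Applying $\delta$ to this gives \eqref{V1}. Applying $\delta$ to $\Hess b+X(\nabla b)^2\equiv0$ gives \eqref{V2}, because $(\nabla b)^2\not\equiv0$. \hfill$\Box$

\medskip
The four-dimensional counterpart of the next lemma is known; see Pleba\'nski and Krasi\'nski [2006], Chapter 19.

\medskip\noindent
{\bf Lemma 2.} {\it If $N=1$ and $\nabla b\ne0$, then $\nabla H=0$.}

\medskip\noindent{\it Proof.} Fix $m$ and put
\[
w=H',\qquad \sigma=K-H,\qquad u=pw+\sigma,\qquad v=u+w .
\]
Equation \eqref{ti} gives $K'=-u$ and $\sigma'=-v$. With $\Psi=H$ and $\Phi=K$ we have $\Omega'=-(w+\sigma)$, and \eqref{V1} becomes
\begin{equation}\label{T}
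(w+\sigma)\Hess b+(w'+v)(\nabla b)^2\equiv0 .
\end{equation}
Suppose that $w\ne0$ on an open set. We shall reach a contradiction in three steps.

\smallskip
{\it Step 1: an algebraic constraint.} If $w+\sigma$ vanished on an open set, then $w'=v$, and \eqref{T} would give $0=v=pw$. So we may assume $w+\sigma\ne0$. Lemma 1 then gives
\begin{equation}\label{wX}
w'=X(w+\sigma)-v,\qquad \dot X=Xu+u'+2w .
\end{equation}
For a function $f(t,b)$ we have $\dot f=f_t+Kf'$. Put $Tf=\dot f+2Hf$. Then
\begin{equation}\label{comm}
(f')^{\textstyle\cdot}=(\dot f)'+uf',\qquad T(f')=(Tf)'+uf'-2wf .
\end{equation}
By \eqref{tt}, $q(\dot H+H^2)+\dot K+K^2$ is constant. Its $b$-derivative is
\[
q(\dot w-uw+2Hw)-\dot u+u^2-2Ku=0,
\]
that is, $T(w-\sigma)=u(w+\sigma)$. Defining $y=-T\sigma$, we get
\[
Tw=u(w+\sigma)-y,\qquad Tv=qu(w+\sigma)-(p+2)y .
\]
The second rule in \eqref{comm}, with $f=\sigma$, gives
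\begin{equation}\label{y}
y'=-(p+2)y+\sigma(pu-2w).
\end{equation}
With $f=w$ its two sides are, by \eqref{wX} and \eqref{y},
\begin{align*}
&(w+\sigma)(Xu+u'+2w)+X\big[u(w+\sigma)-2y\big]-qu(w+\sigma)+(p+2)y,\\
&u'(w+\sigma)+u(w'-v)+(p+2)y-\sigma(pu-2w)+uw'-2w^2 .
\end{align*}
Their difference is $2(uv+2w^2-Xy)$. Hence $Xy=uv+2w^2$.

\smallskip
{\it Step 2: two vector fields in a plane.} Put
\[
z=\sigma/w,\qquad Y=y/w^2,\qquad U=z+p,\qquad V=U+1,\qquad \Pi(z)=UV+2 .
\]
Then $XY=\Pi>0$. Let $D_1f=f'$ and $D_2f=\dot f/w$. The equations of Step 1 give
\begin{equation}\label{fields}
\begin{aligned}
D_1z&=(z-1)V-z(z+1)X, & D_1Y&=(2z+p)Y+z(pU-2)-2(z+1)\Pi,\\
D_2z&=(z-1)Y-z(z+1)U, & D_2X&=(qz+2p)X-qV+2,
\end{aligned}
\end{equation}
and
\begin{equation}\label{inv}
[D_2,D_1]=UD_1+\big((z+1)X-V\big)D_2 .
\end{equation}
With $Y=\Pi/X$, the formulas \eqref{fields} define two rational vector fields in the $(z,X)$ plane, which we again call $D_1,D_2$. They are regular wherever $X\Pi\ne0$, also at complex points.

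Let $W=D_1z\,D_2X-D_2z\,D_1X$ be their determinant. To expand it, use $YD_1X=\Pi_zD_1z-XD_1Y$, where $\Pi_z=2U+1$, together with the identities
\begin{gather*}
(z-1)\Pi_z-(2z+p)U+qV-2=-2,\\
z(z+1)\Pi_z+z(pU-2)-2(z+1)\Pi+(qz+2p)V=-6z-4 .
\end{gather*}
The result is
\begin{equation}\label{det}
\begin{gathered}
\tfrac12YW=(3z+2p+1)\big[z^2(z+1)X+(z-1)Y\big]-F(z),\\
F(z)=(4z^2-2)\Pi+(2z+2p+1)z(z^2-1).
\end{gathered}
\end{equation}

We claim that \emph{no graph $X=X(z)$, real or complex, is tangent to both fields.} On such a graph $W=0$, which is a nontrivial quadratic equation for $X$. So $X(z)$ is locally a branch of an algebraic function. The relations $W=0$ and
\begin{equation}\label{tang}
(D_2z)\frac{dX}{dz}=D_2X,\qquad (D_1z)\frac{dY}{dz}=D_1Y
\end{equation}
then hold for its Puiseux expansions at $z_0=-(2p+1)/3$. Since $p\ge2$, none of $z$, $z\pm1$, $U$, $V$, $\Pi$ vanishes at $z_0$.

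If $X$ had a pole of order $j>0$ at $z_0$, then $Y\to0$. The left side of the first equation in \eqref{tang} would have a pole of order $j+1$, and the right side one of order at most $j$. The second equation excludes a pole of $Y$ in the same way. So $X$ and $Y$ are bounded at $z_0$, and \eqref{det} gives $F(z_0)=0$. But $F(z_0)=(15z_0^2-7)/2$, which is positive because $|z_0|\ge5/3$. This proves the claim.

\smallskip
{\it Step 3: the rank of the map $(t,b)\mapsto(z,X)$.} On some open set one of three things happens.

(a) $z$ is constant. Then $(z-1)V=z(z+1)X$ and $(z-1)Y=z(z+1)U$. These imply $z(z^2-1)(\Pi-UV)=0$, so $z\in\{0,\pm1\}$. For $z=0$ or $z=-1$ the first relation gives $V=0$, and for $z=1$ the second gives $U=0$. Both are false.

(b) The rank is one and $dz\ne0$. The image is then a graph tangent to both fields, contrary to the claim.

(c) The rank is two. Then \eqref{inv} holds on an open subset of the $(z,X)$ plane. Being a rational identity, it holds at all complex points with $X\Pi\ne0$. The Lie derivative of $D_1\wedge D_2$ along either field is therefore a multiple of $D_1\wedge D_2$. Thus $D_iW=\varphi_iW$ with $\varphi_i$ regular, and both local flows preserve the set $W=0$. By \eqref{det}, over a generic $z$ this set consists locally of one or two complex graphs with $X\ne0$. They are tangent to both fields, again contrary to the claim. \hfill$\Box$

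\medskip
The last lemma adapts an argument of Kobayashi [1982] and Lafontaine [1983] for static spaces.

\medskip\noindent
{\bf Lemma 3.} {\it If $h$ is conformally flat and $\nabla b\ne0$, then $\bRic\equiv f(\nabla b)^2$ for some function $f$. Each slice is locally $dr^2+\rho(r)^2d\Sigma_k^2$, with $b=b(r)$.}

\medskip\noindent{\it Proof.} The Schouten tensor $A$ of a slice obeys $\nabla_iA_{jl}=\nabla_jA_{il}$ and determines its curvature tensor. By \eqref{ij}, $\Hess B\equiv(q-2)BA$. Differentiating this and using the Ricci identity gives
\[
(q-1)(B_iA_{jl}-B_jA_{il})=\xi_i\bg_{jl}-\xi_j\bg_{il}
\]
for some covector $\xi$, where $B_i=\nabla_iB$. Taking $i,j$ orthogonal to $\nabla B$, which is possible since $p\ge2$, shows that $\xi$ is parallel to $\nabla B$. It follows that $A$, and hence $\bRic$ and $\Hess b$, are combinations of $\bg$ and $(\nabla b)^2$.

The level sets of $b$ are therefore umbilical, and $|\nabla b|$ is constant on each of them. The mixed components of $\bRic$ vanish, so by the Codazzi equation their mean curvature is also constant on each of them. Thus $\bg=dr^2+\rho(r)^2g_F$ and $b=b(r)$. Such a metric is conformally flat exactly when $g_F$ has constant curvature. \hfill$\Box$

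\medskip
We now take the four cases in turn.

\bigskip\noindent
{\bf Case I}: $\nabla\mu=0$.

Here $\nabla K=\nabla L=0$, so \eqref{ti} and \eqref{mi} give $\nabla H=\nabla J=0$. After a factor is absorbed in $h$ we have $S=R(t,m)$. By \eqref{ij} and Schur's lemma, $\Ric(h)=pk\,h$ with $k$ constant.

The rest is the usual proof of Birkhoff's theorem, which is valid in every dimension $\ge4$. Let $g_2$ be the metric of the $(t,m)$ surface. Equations \eqref{tm}--\eqref{mm} give $\Hess_{g_2}R=-P_0R\,g_2$. Together with \eqref{ij}, this shows that
\[
2M=R^p\big(k-\lambda R^2-|dR|^2\big)
\]
is constant.
\begin{itemize}
\item If $|dR|^2\ne0$, the dual of $dR$ in $g_2$ is a Killing field, and $g$ is the Kottler metric with $\rho=R$.
\item If $R$ is constant, $g$ is the product metric.
\item If $dR$ is null and nonzero, it is parallel. Then $g_2$ is flat and $k=\lambda=0$.
\end{itemize}
This is alternative I. A conformally flat Einstein metric $h$ has constant curvature, so in that case $g$ is standard.

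For $N=1$, $\ep_0=\ep_1=-1$, $k=0$ and $R^*\ne0$, equation \eqref{tm} gives $e^\mu=4(R^*)^2/\alpha(m)$, and the first integral becomes
\[
\big((e^\omega)^{\textstyle\cdot}\big)^2=4\lambda e^{2\omega}-\alpha(m)e^\omega+8Me^{(5-n)\omega/2}.
\]
This is equation (9) of Khadekar and Patki [2002]. Their function $\gamma(m)$ must be the constant $8M$.

\bigskip\noindent
{\bf Case II}: $\nabla\mu\ne0$, $\nu^*=0$, $\bRic\equiv0$.

Reparametrize $t$ so that $N=1$. By Lemma 2, $\nabla H=0$. Then \eqref{ti} shows that $C=(K-H)B$ depends on $t$ and $m$ only. From $\dot B=HB+C$, equation \eqref{tt} becomes
\[
(n-1)(\dot H+H^2)+(\dot C+HC)/B=-\ep_0(n-1)\lambda .
\]
Since $\nabla B\ne0$, we must have $\dot C+HC=0$, and hence $P_0=P_2=\lambda$.

By \eqref{ij}, $\Hess B\equiv0$, and \eqref{mm} then gives $P_1\bg-\Hess B/B=\lambda\bg$. All the quantities \eqref{mixed} vanish, by \eqref{ti}--\eqref{tm} and $L=0$. So the Weyl tensor of $g$ is purely tangential. It is trace-free and differs from the curvature of the slice by a constant curvature term, so it is the Weyl tensor of the slice.

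This is alternative II. If $h$ is conformally flat, $g$ has constant curvature.

\bigskip\noindent
{\bf Case III}: $\nabla\mu\ne0$, $\nu^*=0$, $\bRic\not\equiv0$.

Again $N=1$ and $w=H'=0$. Equation \eqref{T} reduces to $\sigma\Hess B\equiv0$. Since $\Hess B/B\equiv\bRic\not\equiv0$, we get $K=H$. By \eqref{tm}, $H$ depends on $t$ only. Writing $H=\dot R/R$, we obtain
\[
g=\ep_0dt^2+R(t)^2\hat g ,
\]
with $\hat g$ independent of $t$. The field equations for this warped product are the conditions in alternative III, which go back to Brinkmann [1925].

Now let $h$ be conformally flat, and fix $t$. By \eqref{mi}, $s^*=JB$ with $\nabla J=0$. Hence
\[
\bRic^{\,*}\equiv-(p-1)J\Hess B\equiv-(p-1)JB\,\bRic .
\]
At each $x$, the class of $\bRic$ modulo $h$ is therefore only rescaled as $m$ varies. By Lemma 3 this nonzero class determines the direction of the covector $\nabla b$. So the level sets of $b$ do not depend on $m$.

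Take the coordinate $r$ of Lemma 3 on one slice $m=m_0$. Then $b$ and $s-s|_{m_0}=\int_{m_0}^m JB\,dm$ are functions of $r$ and $m$. Thus $\hat g$ is a warped product of the $(r,m)$ surface with $d\Sigma_k^2$. By the argument of Case I in dimension $n-1$, it is a standard Birkhoff metric.

For the converse, write such a metric as $g_2+\rho^2d\Sigma_k^2$, and choose Gaussian coordinates in which $\rho^{-2}g_2=dr^2+\ep_1E^2dm^2$. Then
\begin{equation}\label{gauss}
\hat g=\rho^2(dr^2+d\Sigma_k^2)+\ep_1\rho^2E^2dm^2 .
\end{equation}
Since $dr^2+d\Sigma_k^2$ is conformally flat, $g$ takes the form \eqref{metric} with $h=dx^2$.

\bigskip\noindent
{\bf Case IV}: $\nabla\mu\ne0$, $\nu^*\ne0$.

Put $\ell=N^*/N\ne0$, so that $L=\ell/B$. By \eqref{mi}, $\kappa=pJ+L$ depends on $t$ and $m$ only, and
\begin{equation}\label{Psi}
\Psi:=s^*=(\kappa B-\ell)/p .
\end{equation}
Introduce the functions $\vartheta=\kappa/\ell$, $\eta=e_0\kappa/\ell$ and $\chi=e_0\ell/\ell$ of $(t,m)$. Since $e_0L=(\chi-K)L$, the second form of \eqref{tm} gives
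\begin{equation}\label{K}
K=(q-\vartheta B)H+\chi-\eta B .
\end{equation}
By Lemma 1, $H$ is a function of $(t,m,b)$. Substituting \eqref{K} in \eqref{ti}, we get the linear equation
\begin{equation}\label{ode}
(2p+1-\vartheta B)H'+(p-2\vartheta B)H+\chi-2\eta B=0,
\end{equation}
in which $H'=B\,\partial H/\partial B$.

Next, $e_1L=(\ell^*-\ell b^*)/B^2$. So \eqref{tt} can be solved for $b^*$:
\begin{equation}\label{Phi}
\begin{gathered}
\Phi:=b^*=\frac{\ell^*}{\ell}-\frac{\ell}{p}+\frac qp\,\kappa B+ZB^2,\\
Z=\frac{\ep_1}{\ell}\Big\{\ep_0\big[q(e_0H+H^2)+e_0K+K^2\big]+(n-1)\lambda\Big\}.
\end{gathered}
\end{equation}
Here $e_0f=f_t/N+Kf'$, so $\Phi$ is a function of $(t,m,b)$. The first form of \eqref{tm} becomes
\begin{equation}\label{cubic}
H_m+\Phi H'=(K-H)\Psi .
\end{equation}

\smallskip
{\it Step 1: $H'=0$.} By \eqref{ode}, $H$ continues analytically in $B$ along any complex path avoiding $0$ and, if $\vartheta\ne0$, the point $B_0=(2p+1)/\vartheta$. The continuation is smooth in $(t,m)$ and still satisfies \eqref{cubic}. Near $B=0$ every continuation has the form
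\[
H=H_0(B)+CB^{-a}H_1(B),\qquad a=\frac{p}{2p+1}.
\]
Here $H_0$ is the unique solution of \eqref{ode} holomorphic at $0$, $H_1$ is holomorphic with $H_1(0)=1$, and $C=C(t,m)$.

Equation \eqref{cubic} now takes the form $\sum_{j=0}^3B^{-ja}F_j(B)=0$, with each $F_j$ holomorphic at $0$. The numbers $0,a,2a,3a$ are distinct modulo $1$, because $a$ has denominator $2p+1\ge5$. So every $F_j$ vanishes. Only the term $ZB^2H'$ contributes to $F_3$, and
\[
F_3=-\frac{\ep_0\ep_1\,aq(1+q-2aq)}{\ell}\,C^3B^2+O(B^3),\qquad 1+q-2aq=\frac{3p+2}{2p+1}\ne0 .
\]
Hence $C=0$ for every continuation.

If $\kappa$ vanishes identically, then $H_0=-\chi/p$. Otherwise $\vartheta\ne0$, and the Taylor coefficients of $H_0$ satisfy
\[
\big((2p+1)j+p\big)h_j=\vartheta(j+1)h_{j-1},\qquad j\ge2 .
\]
If $h_1\ne0$, the radius of convergence is finite, so $H_0$ is singular at $B_0$. The homogeneous equation has the non-integer exponent $a-2$ there, so $H_0$ is branched at $B_0$. A circuit round $B_0$ then produces a continuation with $C\ne0$, which is impossible. Thus $h_1=0$ and $H_0$ is constant.

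In both cases $H'=0$. Now \eqref{ode} gives $\chi=-pH$ and $\eta=-\vartheta H$, and \eqref{K} gives $K=H$. By \eqref{cubic}, $H=H(t)$. In particular
\[
Z=(n-1)\ep_1\big[\ep_0(e_0H+H^2)+\lambda\big]/\ell
\]
is independent of $b$.

\smallskip
{\it Step 2: $Z=\kappa=0$.} Apply Lemma 1 with the star, using \eqref{Psi} and \eqref{Phi}. We have $\Omega'=2B(\kappa+ZB)$. Unless $\kappa=Z=0$, it follows that
\[
X=\frac{2(\kappa+2ZB)}{\kappa+ZB},\qquad X_m+(\Phi X)'+\Phi''-2\Psi'=0 .
\]
The last equation is a rational identity in $B$. If $Z\ne0$, its left side is $12ZB^2+O(B)$ as $B\to\infty$, a contradiction. So $Z$ vanishes identically. If $\kappa\ne0$, then $X=2$ and the left side equals $(3q-2)\kappa B/p$, again a contradiction.

\smallskip
{\it Step 3: the metric.} We now have
\[
b^*=\ell^*/\ell-\ell/p,\qquad \dot b=NH,\qquad \dot\ell=-pNH\ell .
\]
Equality of the mixed derivatives of $b$ gives $pNH\ell=0$, so $H=0$. Then $Z=0$ gives $\lambda=0$. Since $\dot\ell=0$, we may reparametrize $t$ and $m$ so that $N=e^m$. Then $\dot s=\dot b=0$ and $s^*=b^*=-1/p$, which is the form \eqref{IV}.

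For this metric $H=K=0$, $L=-pJ=1/B$, $P_0=\ep_1/(pB^2)$, $P_1=0$ and $P_2=-qP_0$. Equations \eqref{ti}--\eqref{tt} hold identically, and \eqref{mm}, \eqref{ij} are exactly \eqref{IVeq}. This is alternative IV.

\smallskip
If $h$ is conformally flat, Lemma 3 gives $h=dr^2+\rho(r)^2d\Sigma_k^2$ and $\beta=\beta(r)$. The equations \eqref{IVeq} become
\[
-\frac{p\rho_{rr}}{\rho}=\frac{\beta_{rr}}{\beta},\qquad
(p-1)\frac{k-\rho_r^2}{\rho^2}-\frac{\rho_{rr}}{\rho}=\frac{\rho_r\beta_r}{\rho\beta},\qquad
\frac{\beta_{rr}}{\beta}+\frac{p\rho_r\beta_r}{\rho\beta}=-\frac{c}{\beta^2}.
\]
With $dr=\beta\,d\theta$, $\xi=d\log\rho/d\theta$ and $\zeta=d\log\beta/d\theta$, they are equivalent to
\begin{equation}\label{plane}
\begin{gathered}
\frac{d\xi}{d\theta}=-\xi^2+2\xi\zeta+\frac cp,\qquad \frac{d\zeta}{d\theta}=-p\xi\zeta-c,\\
(p-1)k\,\frac{\beta^2}{\rho^2}=(p-1)\xi^2+2\xi\zeta+\frac cp .
\end{gathered}
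\end{equation}
The last relation is preserved by the first two, so it only restricts the initial data. For $n=5$ and $\ep_1=-1$ these are the equations of a static metric coupled to a scalar field linear in time, studied for $k=1$ by Wyman [1981].

For $k=0$ we get $d\xi/d\theta=-p\xi^2$. After rescaling the flat coordinates, $\xi=\rho^{-p}$, and the general solution is
\[
h=\beta^2\rho^{2p-2}d\rho^2+\rho^2d\Sigma_0^2,\qquad
\beta^2=\beta_0^2\,\rho^{1-p}\exp\Big(-\frac{c\,\rho^{2p}}{2p^2}\Big).
\]
For $\ep_0=\ep_1=-1$ and $k=1$, the fixed point $\xi=\zeta=\sqrt q/p$ gives
\[
ds^2=e^{2m}dt^2-e^{-2m/p}\Big(dr^2+\frac{p-1}{p}\,r^2d\Sigma_1^2\Big)+\frac{q}{p^2}\,r^2e^{-2m/p}dm^2 .
\]

The converse statement of the theorem was checked above for III. For I, II and IV it holds because spaces of constant curvature, and the metrics $dr^2+\rho(r)^2d\Sigma_k^2$, are conformally flat. The theorem is proved.

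\subsection{Conclusion}

The solutions of Khadekar and Patki all belong to Case I. Removing homogeneity from their line element adds exactly the warped metrics of Case III and, for $\Lambda=0$, the metrics of Case IV, apart from other coordinate forms of constant curvature space. For $h=dx^2$, every solution therefore has locally at least $\frac12(n-2)(n-3)+1$ Killing fields, although none was assumed. Up to local isometry the solutions depend on finitely many constants. All are explicit except Case IV with $k\ne0$, which is reduced to the plane system \eqref{plane}.

The signs $\ep_0,\ep_1$ were arbitrary, so $t$ and $m$ may be interchanged. The theorem thus also covers $\mu=\mu(t,m)$ with $\nu$ and $\omega$ arbitrary. In the Gaussian gauge $e^\mu=1$ of brane cosmology, an empty bulk with isotropic space coordinates is locally either a standard Birkhoff metric or a warped extension of one. The black string of Chamblin, Hawking and Reall [2000] is of the second kind.

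The hypothesis that one of $\nu,\mu$ is independent of $x$ cannot be dropped. Every spherically symmetric solution of the Einstein equations with a massless scalar field in dimension $n-1$ lifts to a Ricci-flat metric $g_2+\rho^2d\Sigma_1^2+B^2dm^2$. Gaussian coordinates for $\rho^{-2}g_2$, as in \eqref{gauss}, put it in the form \eqref{metric} with $h=dx^2$ and with $\nu,\mu$ depending on $x$. These solutions contain a free function of initial data (Christodoulou [1986] for $n=5$), so no list with finitely many constants can cover them. Whether Lemma 2 remains true in the presence of dust for $n\ge5$ is not decided here.

\begin{thebibliography}{99}
\bibitem{AW} X. An and W. W. Y. Wong [2018], Warped product space-times, Class. Quantum Grav. {\bf35}, 025011; arXiv:1707.01483.
\bibitem{Br} H. W. Brinkmann [1925], Math. Ann. {\bf94}, 119.
\bibitem{CD} S. Chakraborty and U. Debnath [2003], A study of higher dimensional inhomogeneous cosmological model, arXiv:gr-qc/0304072.
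\bibitem{CHR} A. Chamblin, S. W. Hawking and H. S. Reall [2000], Phys. Rev. D {\bf61}, 065007.
\bibitem{Ch} S. Chatterjee [1987], as cited in Khadekar and Patki [2002].
\bibitem{Chr} D. Christodoulou [1986], Commun. Math. Phys. {\bf105}, 337.
\bibitem{KP} G. S. Khadekar and V. Patki [2002], De-Sitter type of cosmological model in $n$-dimensional space-time-mass theory of gravitation, arXiv preprint, February 2002.
\bibitem{Ko} O. Kobayashi [1982], J. Math. Soc. Japan {\bf34}, 665.
\bibitem{KR} W. K\"uhnel and H.-B. Rademacher [2016], Conformally Einstein product spaces, arXiv:1607.03332.
\bibitem{La} J. Lafontaine [1983], J. Math. Pures Appl. {\bf62}, 63.
\bibitem{LWP} H. Liu, P. S. Wesson and J. Ponce de Leon [1993], J. Math. Phys. {\bf34}, 4070.
\bibitem{PK} J. Pleba\'nski and A. Krasi\'nski [2006], {\it An Introduction to General Relativity and Cosmology}, Cambridge University Press.
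\bibitem{RMZ} J. Ren, X.-H. Meng and L. Zhao [2007], arXiv:0712.2648.
\bibitem{Sc} H.-J. Schmidt [1997], A new proof of Birkhoff's theorem, arXiv:gr-qc/9709071.
\bibitem{SW} S. S. Seahra and P. S. Wesson [2003], J. Math. Phys. {\bf44}, 5664; arXiv:gr-qc/0309006.
\bibitem{Sza} D. A. Szafron [1977], J. Math. Phys. {\bf18}, 1673.
\bibitem{Sze} P. Szekeres [1975], Commun. Math. Phys. {\bf41}, 55.
\bibitem{TD} Time-dependent spherically-symmetric 5-D vacuum solutions, arXiv:gr-qc/0611042.
\bibitem{We} P. S. Wesson [1983], Astron. Astrophys. {\bf119}, 145.
\bibitem{Wy} M. Wyman [1981], Phys. Rev. D {\bf24}, 839.
\end{thebibliography}
\end{document}
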